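\documentclass[12pt]{article}
\usepackage{times,amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[comma,round]{natbib}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{assumption}{Assumption}
\newtheorem{slemma}{Lemma}
\renewcommand{\theslemma}{S\arabic{slemma}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\allowdisplaybreaks

\title{Effects for the Whole Trial Population: Near-Parametric Estimation under Pairwise Transmission on Any Contact Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When trial participants can infect one another, a single assignment can change almost every outcome. Existing theory estimates the direct effect of treatment at the parametric rate by limiting this interference or by imposing structure on the network. We show that neither is needed when infection passes from person to person, as in SIR and SEIR epidemics, and treatment does not move a person's susceptibility and infectiousness in opposite directions. In a Bernoulli trial of size $n$ on an arbitrary unknown network, the Horvitz--Thompson estimator recovers the full-population direct effect on the final attack rate with mean squared error $O(\log n/n)$. It recovers the whole effect curve with integrated mean squared error $O(\log^3 n/n)$. Both rates are minimax up to the logarithms. At a single prespecified date, by contrast, every estimator has worst-case mean squared error of order at least $n^{-1/2}$. The proofs divide each participant's infection-free time into a guaranteed and an extended period, and apply this division both to the epidemic and to its time reversal.
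\end{abstract}

\section{Introduction}

The direct effect of a vaccine compares a participant's outcomes with and without vaccination, keeping all other assignments fixed \citep{halloran1995}. Its average over participants is a basic target of an individually randomized trial. The usual comparison of attack rates is unbiased for it under Bernoulli randomization, but its precision is much less well understood. In a connected population, one averted infection can remove an entire outbreak.

One strategy is to assume that participants do not interfere, which is reasonable when they rarely meet \citep{codi2026,fay2026}. Another is to confine interference to many separate groups \citep{hudgens2008}, to let it decay with network distance \citep{leung2022}, or to bound its total amount \citep{savje2021}. Each of these conditions can fail in an ordinary epidemic. A third strategy allows arbitrary interference but changes the estimand \citep{rosenbaum2007,choi2024}. This leaves the following problem: \emph{can the full-population direct effect be estimated at essentially the usual rate from one epidemic, with no knowledge of the contact network and no restriction on it?}

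The difficulty lies with participants who were infected and might have been protected. Had an infected control been vaccinated, she might have escaped her first exposure and then faced further ones. Those later exposures belong to a different epidemic, one that she did not help to spread.

We approach the problem through an idea of \citet{zhao2026}, developed for outcomes truncated by death in independent individuals. They divide follow-up at the smaller of the two potential survival times, which yields a guaranteed period and an extended period. We make the same division with infection in the role of death. During a participant's guaranteed period, the entire epidemic is the same under both of her assignments. Her assignment can affect other people only after that period ends.

Our first contribution is an exact formula for the cost of interference. The mean squared error exceeds its classical expression by a multiple of the expected number of \emph{reciprocal pairs}. These are pairs of participants, both in their extended periods, such that changing the assignment of either would infect the other.

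Second, we prove that reciprocal pairs are scarce on every network. Their expected number at the end of the epidemic is $O(n\log n)$, although individual assignments can produce order $n^2$ of them. This answers the question above affirmatively for final attack rates, vaccine efficacy and effect curves, under the two assumptions of Section~\ref{sec:model}.

Third, we give lower bounds. They show that our rates are optimal up to logarithms, and that the answer is negative for the effect at one prespecified date.

Section~\ref{sec:prelim} describes the model and earlier work, and Section~\ref{sec:estimands} defines the estimands. Sections~\ref{sec:upper} and~\ref{sec:lower} state the upper and lower bounds, and Section~\ref{sec:disc} lists what remains open. All proofs are in the Supplementary Material.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic setup}

There are $n\ge2$ participants. Their assignments $Z_1,\ldots,Z_n$ are independent, with $\Pr(Z_i=b)=p_b\in(0,1)$, where $b=1$ denotes vaccine and $b=0$ control. We write
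\[
\epsilon_i=Z_i-p_1,\qquad \rho=p_0\wedge p_1,\qquad \omega_b=p_{1-b}/p_b,\qquad \ell=1+\log n .
\]
For $z\in\{0,1\}^n$, let $T_i(z)\in[0,\infty]$ be the potential infection time of participant $i$, and let $z^{(i)}$ be $z$ with coordinate $i$ switched. The potential times are fixed, and expectations refer to the randomization. We observe $Z$ and $T_i=T_i(Z)$. Put $I_t=[0,t]$ for finite $t$ and $I_\infty=[0,\infty)$, so that $T_i\in I_t$ means that $i$ is infected by time $t$.

\subsection{Pairwise transmission}\label{sec:model}

Let $U_i(a)\in[0,\infty]$ be the first time at which an outside source would infect $i$ under assignment $a$. Let $W_{ji}(a',a)\in(0,\infty]$ be the delay from the infection of $j$, assigned $a'$, to the first contact by which $j$ would infect $i$, assigned $a$. Let $d_z(k,i)$ be the shortest-path distance from $k$ to $i$ when each directed edge $j\to j'$ has length $W_{jj'}(z_j,z_{j'})$, with $d_z(i,i)=0$.

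\begin{assumption}[Pairwise transmission]\label{a:pair}
For all $i$ and $z$, $T_i(z)=\min_k\{U_k(z_k)+d_z(k,i)\}$.
\end{assumption}

Because delays are positive, this is equivalent to saying that $T(z)$ is the unique solution of
\begin{equation}\label{eq:fixed}
T_i(z)=U_i(z_i)\wedge\min_{j\ne i}\{T_j(z)+W_{ji}(z_j,z_i)\},\qquad i=1,\ldots,n.
\end{equation}
We call such a collection $(U,W)$ a \emph{transmission system}. Representing an epidemic by directed paths is standard \citep[e.g.][]{kenah2007}. People outside the trial may be present in any number, since chains through them can be absorbed into $U$ and $W$.

\begin{assumption}[Concordance]\label{a:conc}
Each participant $i$ has a safer assignment $s_i\in\{0,1\}$. Changing the assignment of $i$ from $1-s_i$ to $s_i$ does not decrease $U_i(\cdot)$, $W_{ji}(a,\cdot)$ or $W_{ij}(\cdot,a)$, for any $j\neq i$ and $a\in\{0,1\}$.
\end{assumption}

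A vaccine that is never harmful has $s_i=1$ for everyone. In general the $s_i$ are unknown, so the vaccine may protect some participants and harm others.

\begin{example}[SEIR epidemics]
Give each person arbitrary latent and infectious periods. Give each ordered pair $(j,i)$ an arbitrary contact process, timed from the infection of $j$. A contact during the infectious period carries a uniform mark and transmits if the mark is below $\kappa_{ji}\theta_j^{z_j}\phi_i^{z_i}$. Outside contacts are thinned in the same way by the factor $\phi_i^{z_i}$. Every realization satisfies Assumption~\ref{a:pair}, and satisfies Assumption~\ref{a:conc} if $(\theta_i-1)(\phi_i-1)\ge0$ for all $i$. This covers leaky and all-or-nothing vaccines, effects on infectiousness, and superspreading. Our upper bounds hold for each realization, and therefore also on average.
\end{example}

\subsection{Related work}

The closest general result is that of \citet{savje2021}. Call two units dependent if some assignment affects both, and let $d_{\rm avg}$ be the average number of units on which a unit is dependent. They prove consistency for the expected direct effect when $d_{\rm avg}=o(n)$, and the root-$n$ rate when $d_{\rm avg}$ is bounded. Our model allows $d_{\rm avg}=n$. Root-$n$ results on dense graphs are available for random graphs \citep{li2022} and for convergent sequences of populations \citep{park2026}. \citet{kandiros2026} study minimax risk as a function of the interference network. Our bounds are uniform over networks and restrict the mechanism of spread instead.

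For contagion specifically, \citet{cai2021} study identification, and \citet{eck2022} study the sign of the expected direct effect. The latter use the fact that two epidemics differing in one assignment can be coupled until that person is infected. Their question concerns means, whereas ours concerns estimation error. \citet{choi2024} obtains intervals under arbitrary interference for contrasts of attributable effects, which are not averages of individual direct effects.

Our counting argument owes its starting point to \citet{akn1987} and \citet{ggr1988}. They control the common boundary of percolation clusters through fluctuations in the numbers of open and closed edges; see \citet{hutchcroft2020} for a martingale version. We need a bound on \emph{pairs} of boundary vertices, in directed graphs with passage times and no symmetry. The time slicing and the covering argument in Section S2 supply it.

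\section{Full-population direct effects}\label{sec:estimands}

Let $T_i^b=T_i(b,Z_{-i})$ be the infection time of $i$ under assignment $b$, with all other assignments as they were in the trial. Define
\[
F_b(t)=\frac1n\sum_{i=1}^n\I(T_i^b\in I_t),\qquad \Delta(t)=F_0(t)-F_1(t).
\]
Up to sign, $\Delta(t)$ is the assignment-conditional average treatment effect of \citet{savje2021}. Every participant contributes to it, whichever arm she was assigned to.

Following \citet{zhao2026}, let
\[
G_i(z)=T_i(0,z_{-i})\wedge T_i(1,z_{-i}),\qquad G_i=G_i(Z),\qquad N(t)=\#\{i:G_i\in I_t\}.
\]
We call $G_i$ the \emph{guaranteed time}, $[0,G_i)$ the \emph{guaranteed period}, and $[G_i,T_i^0\vee T_i^1)$ the \emph{extended period}. Participant $i$ makes a nonzero contribution to $\Delta(t)$ exactly when she is in her extended period.

\begin{example}[Final attack rate]
The effect on ever being infected is $\Delta(\infty)$. On the ratio scale, vaccine efficacy is ${\rm VE}=1-F_1(\infty)/F_0(\infty)$.
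\end{example}

\begin{example}[Area under the curve]
For a finite horizon $\tau>0$, the gain in infection-free time, as a fraction of follow-up, is
\[
\Delta^{\rm AUC}=\frac1\tau\int_0^\tau\Delta(t)\,dt=\frac1{n\tau}\sum_{i=1}^n(T_i^1\wedge\tau-T_i^0\wedge\tau).
\]
\end{example}

\begin{remark}[Why the estimands depend on $Z$]
The mean $\E\Delta(\infty)$ cannot be estimated consistently in this model. Suppose that participant 1 is the only possible index case, that she infects every control if she is infected, and that the vaccine protects completely. Then $\E\Delta(\infty)\ge p_0$. Yet with probability $p_1$ nobody is infected, and the data match those from a population with no epidemic. \citet{choi2024} makes the same point about influential units.
\end{remark}

\section{Estimation of the full-population effects}\label{sec:upper}

We use the Horvitz--Thompson estimators
\[
\widehat F_b(t)=\frac1{np_b}\sum_{i=1}^n\I(Z_i=b,\ T_i\in I_t),\qquad \widehat\Delta(t)=\widehat F_0(t)-\widehat F_1(t).
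\]
They require no information on contacts.

\subsection{Reduction to reciprocal pairs}

A pair $\{i,j\}$ of distinct participants is \emph{reciprocal at $t$} if
\[
T_i(Z)\notin I_t,\qquad T_j(Z)\notin I_t,\qquad T_i(Z^{(j)})\in I_t,\qquad T_j(Z^{(i)})\in I_t .
\]
Let $M(t)$ be the number of such pairs, and let $M_b(t)$ count those with $Z_i=Z_j=b$. For a reciprocal pair, a fastest path to $i$ under $Z^{(j)}$ must pass through $j$. Hence $G_j\in I_t$, and likewise $G_i\in I_t$, so both members are in their extended periods.

\begin{lemma}\label{lem:var}
Under Assumption~\ref{a:pair}, for $b=0,1$ and $t\in[0,\infty]$, the error $\widehat F_b(t)-F_b(t)$ has mean zero and
\[
\E\{\widehat F_b(t)-F_b(t)\}^2=\frac{\omega_b}{n}\,\E F_b(t)+\frac{2\omega_b^2}{n^2}\,\E M_b(t).
\]
\end{lemma}

The first term is the familiar one from trials without interference. Influence that runs in only one direction adds nothing to it, however many people it reaches.

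\subsection{The number of reciprocal pairs}

Suppose that $k$ protected participants each stand between the epidemic and an untouched community, which would infect all of them once ignited. They form $\binom k2$ reciprocal pairs. To show that such configurations are rare, we run a second, fictitious epidemic backward from that community. Anyone whose guaranteed period ends in both epidemics must have received the safer assignment. The next lemma says that such an overlap cannot have very unbalanced assignments, so it must be small.

\begin{lemma}\label{lem:two}
Let $G_i$ and $\widetilde G_i$ be the guaranteed times of any two transmission systems, evaluated at the same $Z$. Let $w_i=f_i(G_i)$ for fixed real functions $f_i$, and let $R=\{i:\widetilde G_i\in I_r\}$ for a fixed $r\in[0,\infty]$. Then
\[
\E\exp\Big\{\sum_{i\in R}w_i\epsilon_i-\frac12\sum_{i=1}^nw_i^2\Big\}\le1 .
\]
\end{lemma}

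There may be many such communities, they may overlap, and they depend on $Z$. We handle them together by applying Lemma~\ref{lem:two} to all possible starting sets and then choosing among these greedily.

\begin{theorem}\label{thm:pairs}
Under Assumptions~\ref{a:pair} and~\ref{a:conc},
\[
\E M(\infty)\le\rho^{-2}\min\{8\ell n,\ 24\ell^2\,\E N(\infty)\},
\]
and, for every $\tau\in(0,\infty)$,
\[
\frac1\tau\int_0^\tau\E M(t)\,dt\le60\rho^{-2}\ell^3\,\E N(\tau).
\]
\end{theorem}

\subsection{Risk bounds}

Combining Lemma~\ref{lem:var} with Theorem~\ref{thm:pairs} gives our main result.

\begin{theorem}\label{thm:risk}
Under Assumptions~\ref{a:pair} and~\ref{a:conc}, for $b=0,1$ and $\tau\in(0,\infty)$,
\begin{align}
\E\{\widehat F_b(\infty)-F_b(\infty)\}^2&\le\frac{\min\{17\ell n,\ 49\ell^2\,\E N(\infty)\}}{\rho^4n^2},\label{eq:final}\\
\frac1\tau\int_0^\tau\E\{\widehat F_b(t)-F_b(t)\}^2\,dt&\le\frac{121\ell^3\,\E N(\tau)}{\rho^4n^2}.\label{eq:curve}
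\end{align}
Both bounds, multiplied by four, hold for $\widehat\Delta-\Delta$. Four times the bound in \eqref{eq:curve} also bounds the mean squared error of $\tau^{-1}\int_0^\tau\widehat\Delta(t)\,dt$ for $\Delta^{\rm AUC}$.
\end{theorem}

Since $N(t)\le n$, the rates are $\log n/n$ and $\log^3n/n$, uniformly over networks, delays and horizons. By Chebyshev's inequality, the interval $\widehat\Delta(\infty)\pm\{68\ell/(\alpha\rho^4n)\}^{1/2}$ contains $\Delta(\infty)$ with probability at least $1-\alpha$ for every $n$.

The bounds involving $N$ matter when infection is rare. Let $\widehat{\rm VE}=1-\widehat F_1(\infty)/\widehat F_0(\infty)$, with an arbitrary value if the denominator vanishes.

\begin{corollary}\label{cor:ve}
Suppose that Assumptions~\ref{a:pair} and~\ref{a:conc} hold with $s_i=1$ for all $i$. For $m>0$ and $0<x\le1/2$,
\[
\Pr\{N(\infty)\ge m,\ |\widehat{\rm VE}-{\rm VE}|>4x\}\le\frac{98\ell^2\,\E N(\infty)}{\rho^4x^2m^2}.
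\]
\end{corollary}

In this case $p_0\E N(\infty)$ is the expected number of infected controls. In outbreaks that reach a fixed fraction of their expected size, the error in efficacy is therefore of order at most $\log n$ divided by the square root of that number.

\begin{remark}[Disease endpoints]
Suppose that the recorded outcome is $c_i(Z_i)\I(T_i\in I_t)$, where the fixed number $c_i(b)\in[0,1]$ describes symptoms or severity. Theorem~\ref{thm:risk} holds for the corresponding estimands. Indeed, every term in the proof of Lemma~\ref{lem:var} is nonnegative and is multiplied by $c_i(b)c_j(b)\le1$. Unobserved asymptomatic transmission is thus allowed.
\end{remark}

\section{Lower bounds}\label{sec:lower}

Let $\mathcal P_n$ be the class of populations satisfying Assumptions~\ref{a:pair} and~\ref{a:conc} with $s_i=1$ for all $i$. Infima below range over all functions of $(Z,T_1,\ldots,T_n)$.

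\begin{theorem}\label{thm:lower}
(i) For every $t\in[0,\infty]$,
\[
\inf_{\widetilde\Delta}\sup_{\mathcal P_n}\E\{\widetilde\Delta-\Delta(t)\}^2\ge\frac{p_0}{4n}.
\]
The same bound holds for $\Delta^{\rm AUC}$ and for the time-averaged squared error of the curve.

(ii) There is $c>0$, depending only on $p_0$, such that for all large $n$ and every $t\in(0,\infty)$,
\[
\inf_{\widetilde\Delta}\sup_{\mathcal P_n}\E\{\widetilde\Delta-\Delta(t)\}^2\ge\frac{c}{\sqrt n}.
\]
\end{theorem}

Part (i) shows that Theorem~\ref{thm:risk} loses at most logarithmic factors. Part (ii) arises because many small delays can add up, so that a wave of infections arrives exactly at the analysis date. In any given population such dates are exceptional. By Markov's inequality, the risk exceeds $1/\gamma$ times the bound \eqref{eq:curve} on at most a fraction $\gamma$ of $[0,\tau]$.

\begin{remark}[The role of Assumption~\ref{a:pair}]\label{rem:lockdown}
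Stop all transmission after date $t$ in the populations used for part (ii). The final effect then equals the former $\Delta(t)$, so its minimax risk is at least $c/\sqrt n$. Outcomes are still monotone in every assignment, and nobody influences others before being infected. These two properties alone therefore cannot yield \eqref{eq:final}, and the delays cannot be allowed to depend arbitrarily on calendar time.
\end{remark}

\section{Discussion}\label{sec:disc}

For concordant pairwise transmission, an unknown and unrestricted contact network costs at most logarithmic factors in estimating full-population direct effects. This holds for the final attack rate and for summaries over follow-up, and it fails at a fixed date. The choice among these endpoints thus affects the attainable precision as well as the interpretation.

Three questions are not resolved here. We do not know whether the logarithms are necessary. We do not know whether Assumption~\ref{a:conc} can be removed, which matters for a vaccine that lowers susceptibility but increases onward transmission. Finally, our constants are large, so the Chebyshev interval establishes a rate but is too wide for trials of ordinary size. Short intervals would require a data-based bound on $\E M_b(t)$. The analysis also relies on independent assignments, and it does not cover reinfection or the indirect effects of vaccination.

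\clearpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}
{\Large\bfseries Supplementary Material}
\end{center}

\noindent Section S1 proves Lemmas~\ref{lem:var} and~\ref{lem:two}. Section S2 counts reciprocal pairs, and Section S3 derives the upper and lower risk bounds. Apart from elementary inequalities and Stirling's formula, we use only the lemma of \citet{hoeffding1963}: if $X$ has mean zero and lies in an interval of length one, then $\E e^{wX}\le e^{w^2/8}$ for every real $w$.

\section*{S1: Consequences of the guaranteed period}

\begin{proof}[Proof of Lemma~\ref{lem:var}]
Let $g_i=\I(T_i^b\in I_t)$, which does not depend on $Z_i$. The error equals $\pm(np_b)^{-1}\sum_i\epsilon_ig_i$, so it has mean zero. Write $\partial_jg_i$ for the value of $g_i$ at $z_j=1$ minus its value at $z_j=0$. Given all assignments except $Z_i$ and $Z_j$, the factor $\epsilon_jg_i$ depends only on $Z_j$, and $\epsilon_ig_j$ only on $Z_i$. This gives the standard identity \citep[cf.][]{privault2008}
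\begin{equation}\label{eq:isometry}
\E\Big(\sum_i\epsilon_ig_i\Big)^2=p_0p_1\sum_i\E g_i+(p_0p_1)^2\sum_{i\ne j}\E(\partial_jg_i\,\partial_ig_j).
\end{equation}

Fix the other assignments and suppose that $\partial_jg_i\,\partial_ig_j\ne0$. When $z_i=b$, no path avoiding $j$ reaches $i$ by time $t$, since otherwise $g_i=1$ for both values of $z_j$. The same holds with $i$ and $j$ exchanged. Now set $z_i=z_j=b$. If either were infected by $t$, the earlier of the two would be reached by a path avoiding the other. Hence neither is infected by $t$.

It follows that $g_i$ equals zero at $z_j=b$ and one at $z_j=1-b$, and symmetrically for $g_j$. The product is therefore one, and the pair is reciprocal when $z_i=z_j=b$. Conversely, reciprocity at $z_i=z_j=b$ makes the product one. The last sum in \eqref{eq:isometry} thus equals $2\E M_b(t)/p_b^2$. Dividing by $(np_b)^2$ completes the proof.
\end{proof}

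\begin{slemma}\label{s:local}
In any transmission system, switching $z_i$ changes neither the set $\{j:G_j(z)\le G_i(z)\}$ nor the values $G_j(z)$ on that set.
\end{slemma}

\begin{proof}
The time $G_i$ does not depend on $z_i$. Fix $j\ne i$. Let $e_j$ be the earliest arrival time at $j$ along paths avoiding $i$, minimized over the assignment of $j$. Define $e_i$ symmetrically. Neither depends on $(z_i,z_j)$, and $G_i\le e_i$, $G_j\le e_j$. A path to $j$ through $i$ arrives strictly after $e_i$, if it arrives at all. Hence $G_j<e_j$ implies $G_j>e_i$.

If $e_j\le e_i$, it follows that $G_j=e_j$ for all $(z_i,z_j)$. By the symmetric statement, either $G_i=e_i$ or $G_i>e_j$, so $G_j\le G_i$ for all $(z_i,z_j)$. If $e_j>e_i$, then $G_j>e_i\ge G_i$ for all $(z_i,z_j)$.
\end{proof}

\begin{slemma}\label{s:scan}
Let $w_i=f_i(G_i)$ for fixed real functions $f_i$. For every fixed set $A$ and fixed vector $z_A$,
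\[
\E\Big[\exp\Big\{\sum_{i\notin A}\big(w_i\epsilon_i-w_i^2/8\big)\Big\}\Bigm|Z_A=z_A\Big]\le1 .
\]
\end{slemma}

\begin{proof}
Work on the event $Z_A=z_A$. List the participants outside $A$ as $k_1,k_2,\ldots$ in increasing order of guaranteed time, breaking ties by index. By Lemma~\ref{s:local}, switching the assignment of $k_h$ leaves $k_1,\ldots,k_h$ and their guaranteed times unchanged.

Switch assignments outside $A\cup\{k_1,\ldots,k_{h-1}\}$ one at a time. Each switched participant has rank at least $h$, so $k_1,\ldots,k_h$ and their times never change. By induction on $h$, both $k_h$ and $w_{k_h}$ are therefore functions of $Z_{k_1},\ldots,Z_{k_{h-1}}$. Conditioning on these values fixes exactly the coordinates $k_1,\ldots,k_{h-1}$ in addition to $A$, so $Z_{k_h}$ remains Bernoulli$(p_1)$. Apply Hoeffding's lemma conditionally at each step.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
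By Lemma~\ref{s:local} for the second system, switching an assignment outside $R$ does not change $R$. Hence every nonempty event $\{R=A,\ Z_A=z_A\}$ equals $\{Z_A=z_A\}$. These events partition the sample space. Define
\[
X=\exp\Big\{\sum_{i=1}^n\big(2w_i\epsilon_i-w_i^2/2\big)\Big\},\qquad
X'=\exp\Big\{\sum_{i\notin R}\big(-2w_i\epsilon_i-w_i^2/2\big)\Big\}.
\]
Lemma~\ref{s:scan} with $A=\emptyset$ gives $\E X\le1$. Applied on each cell of the partition, it gives $\E X'\le1$. The variable in Lemma~\ref{lem:two} is at most $(XX')^{1/2}$, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section*{S2: Counting reciprocal pairs}

Assumptions~\ref{a:pair} and~\ref{a:conc} hold throughout this section. Put $\sigma_k=2s_k-1$, so that $\sigma_k\epsilon_k\ge\rho$ whenever $Z_k=s_k$.

For a fixed vector $v\in[0,\infty]^n$ of starting times, define the \emph{reversed epidemic} by
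\[
\widetilde T_k(z)=\min_i\{d_z(k,i)+v_i\}.
\]
This is the transmission system with $\widetilde U_i\equiv v_i$ and $\widetilde W_{ik}(a,a')=W_{ki}(a',a)$. It satisfies Assumption~\ref{a:conc} with the same $s_i$. Let $\widetilde G_k$ denote its guaranteed times. If $Z_k\ne s_k$, concordance gives $G_k=T_k$ and $\widetilde G_k=\widetilde T_k$. Moreover, $T_k+\widetilde T_k\ge\min_i(T_i+v_i)$, because $T_i\le T_k+d_Z(k,i)$. Consequently,
\begin{equation}\label{eq:forced}
G_k+\widetilde G_k<\min_i(T_i+v_i)\quad\Longrightarrow\quad \sigma_k\epsilon_k\ge\rho .
\end{equation}

The next lemma converts bounds on unions of sets into bounds on pairs.

\begin{slemma}\label{s:greedy}
Let $P_1,\ldots,P_n\subseteq\{1,\ldots,n\}$, and call a pair of distinct indices $\{i,j\}$ \emph{mutual} if $j\in P_i$ and $i\in P_j$. Cover $\bigcup_iP_i$ greedily: at step $h$, choose a set $P_{i_h}$ with the largest number $a_h\ge1$ of uncovered elements. Then $a_1\ge a_2\ge\cdots$, and there are at most $\sum_ha_h^2$ mutual pairs.
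\end{slemma}

\begin{proof}
The numbers of uncovered elements can only fall, so $a_h$ is nonincreasing. Both members of a mutual pair are eventually covered. Charge the pair to the member $j$ that is covered first, say at step $h$, breaking ties arbitrarily. The other member lies in $P_j$ and is uncovered just before step $h$. By the greedy choice, $P_j$ has at most $a_h$ such elements. Thus each of the $a_h$ elements covered at step $h$ is charged at most $a_h$ times.
\end{proof}

\begin{slemma}\label{s:final}
$\E M(\infty)\le8\rho^{-2}\ell n$.
\end{slemma}

\begin{proof}
\emph{Step 1: the sets.} Let $S=\{k:G_k<\infty\}$, and let $B_i$ be the set of $k$ such that $d_{(a,Z_{-k})}(k,i)<\infty$ for some $a\in\{0,1\}$. Put $P_i=S\cap B_i$ if $T_i=\infty$, and $P_i=\emptyset$ otherwise. If $\{i,j\}$ is reciprocal at $\infty$, then $i$ is infected through $j$ under $Z^{(j)}$, so $j\in P_i$. Every reciprocal pair is therefore mutual. Applying \eqref{eq:forced} with $v_i=0$ and all other starting times infinite shows that $\sigma_k\epsilon_k\ge\rho$ for every $k\in P_i$.

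\emph{Step 2: a simultaneous inequality.} Fix distinct participants $i_1,\ldots,i_m$ and integers $a_1,\ldots,a_m\in\{1,\ldots,n\}$. Let $D$ exceed every finite value of $d_z(k,i)$, over all $z$, $k$ and $i$. Start the reversed epidemic with $v_{i_h}=hD$ and all other $v_i=\infty$. Then
\[
L_h:=B_{i_h}\setminus\bigcup_{h'<h}B_{i_{h'}}=\{k:hD\le\widetilde G_k<(h+1)D\}.
\]
Set $\lambda=8\rho^{-1}\log n$. The weights $w_k=\lambda\sigma_k/a_h$ on $L_h$, and zero elsewhere, are fixed functions of $\widetilde G_k$. Apply Lemma~\ref{lem:two} with the reversed epidemic as the first system and with $R=S$. It gives $\E e^H\le1$, where
\[
H=\lambda\sum_{h\le m}\frac1{a_h}\sum_{k\in L_h\cap S}\sigma_k\epsilon_k-\frac{\lambda^2}2\sum_{h\le m}\frac{|L_h|}{a_h^2}.
\]
Thus $\Pr(H\ge4m\log n)\le n^{-4m}$. There are at most $n^{2m}$ choices of length $m$. Outside an event of probability at most $\sum_{m\ge1}n^{-2m}\le2/n^2$, we therefore have $H<4m\log n$ for all $m$ and all choices.

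\emph{Step 3: the greedy sequence.} Outside that event, take the first $m$ steps of the greedy cover in Lemma~\ref{s:greedy}. The set $L_h\cap S$ consists of the $a_h$ elements covered at step $h$. By Step 1, the first term of $H$ is at least $\lambda\rho m=8m\log n$. Hence, for every $m$ up to the last step,
\[
m\le\frac{8\log n}{\rho^2}\sum_{h\le m}\frac{|L_h|}{a_h^2}.
\]
Multiply by $a_m^2-a_{m+1}^2\ge0$, with $a_{m+1}=0$ after the last step, and sum over $m$. The sets $L_h$ are disjoint, so
\[
M(\infty)\le\sum_ha_h^2\le\frac{8\log n}{\rho^2}\sum_h|L_h|\le\frac{8n\log n}{\rho^2}.
\]
Since $M(\infty)\le n^2/2$ always, the exceptional event adds at most one to the expectation.
\end{proof}

To treat finite times, we count pairs that remain reciprocal for a given duration.

\begin{slemma}\label{s:timed}
Fix $\tau\in(0,\infty)$ and an integer $J\ge2$. Let $Q_J$ be the number of pairs that are reciprocal on a subset of $[0,\tau]$ of length at least $2\tau/J$. Then
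\[
\E Q_J\le2\rho^{-2}J\ell\,\{\log(n^4J)+2\}\,\E N(\tau).
\]
\end{slemma}

\begin{proof}
Write $N=N(\tau)$, $\eta=\tau/J$ and $\mathcal G=\{0,\eta,\ldots,(J-1)\eta\}$. If $U_i(a)>\tau$ for all $i$ and $a$, then $Q_J=0$. Otherwise $N\ge1$ for every assignment, which we now assume.

\emph{Step 1: the sets.} If $T_i>\eta$, let $v_i^*$ be the least element of $\mathcal G$ with $T_i+v_i^*>\tau$, and put
\[
P_i=\{j\ne i:T_i(Z^{(j)})+v_i^*\le\tau-\eta\}.
\]
Otherwise put $P_i=\emptyset$. By minimality, $(T_i\wedge\tau)+v_i^*\le\tau+\eta$. A pair counted by $Q_J$ satisfies $T_i(Z^{(j)})\le(T_i\wedge\tau)-2\eta$, and hence $T_i>\eta$ and $j\in P_i$. By symmetry the pair is mutual.

\emph{Step 2: a simultaneous inequality.} Fix $v\in(\mathcal G\cup\{\infty\})^n$ with $m(v)\ge1$ finite entries, and consider its reversed epidemic. Define
\[
C_r=\{k:r-\eta<G_k\le r,\ \widetilde G_k\le\tau-r\},\qquad
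Y_v=\sum_{r\in\mathcal G}\sum_{k\in C_r}\sigma_k\epsilon_k .
\]
For each $r\in\mathcal G$ and fixed $\lambda>0$, apply Lemma~\ref{lem:two} with $w_k=\lambda\sigma_k\I(r-\eta<G_k\le r)$ and $R=\{k:\widetilde G_k\le\tau-r\}$. The $J$ slices $\{k:r-\eta<G_k\le r\}$ are disjoint and contain at most $N$ participants in total. Averaging the $J$ exponents and using convexity gives
\[
\E\exp\{(\lambda Y_v-\lambda^2N/2)/J\}\le1 .
\]
Let $\lambda_{c,\nu}=\rho c/\nu$, and define
\[
\Xi=\sum_v\sum_{c=1}^n\sum_{\nu=1}^n\frac{\exp\{(\lambda_{c,\nu}Y_v-\lambda_{c,\nu}^2N/2)/J\}}{n^2(nJ)^{m(v)}}.
\]
There are at most $(nJ)^m/m!$ vectors with $m(v)=m$. Hence $\E\Xi\le e-1<2$.

\emph{Step 3: bounding unions.} Fix a realization of $Z$ and a set $V$ of $m\ge1$ participants with nonempty $P_i$. Let $c=|\bigcup_{i\in V}P_i|$. Take $v_i=v_i^*$ on $V$ and $v_i=\infty$ elsewhere. Then $\min_i(T_i+v_i)>\tau$, so \eqref{eq:forced} gives $\sigma_k\epsilon_k\ge\rho$ on every $C_r$.

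Let $j\in P_i$ with $i\in V$. Since $T_i(Z^{(j)})<T_i(Z)$, a fastest path to $i$ under $Z^{(j)}$ passes through $j$. Splitting it at $j$ yields
\[
G_j+\widetilde G_j\le T_j(Z^{(j)})+d_{Z^{(j)}}(j,i)+v_i\le T_i(Z^{(j)})+v_i\le\tau-\eta .
\]
Let $r$ be the least element of $\mathcal G$ with $r\ge G_j$. Then $r<G_j+\eta$, so $\widetilde G_j<\tau-r$ and $j\in C_r$. It follows that $Y_v\ge\rho c$.

Keeping only the term $(v,c,N)$ of $\Xi$, we obtain
\[
\frac{\rho^2c^2}{2NJ}\le m\log(nJ)+2\log n+\log\Xi .
\]
Now use $\log\Xi\le\log n+\Xi/n$, $N\le n$ and $m\ge1$. This gives
\begin{equation}\label{eq:union}
\Big|\bigcup_{i\in V}P_i\Big|^2\le m\Gamma,\qquad \Gamma:=2\rho^{-2}J\{N\log(n^4J)+\Xi\}.
\end{equation}

\emph{Step 4: the greedy sequence.} Apply \eqref{eq:union} to the first $h$ sets of the greedy cover. Since $ha_h\le a_1+\cdots+a_h$, we get $a_h^2\le\Gamma/h$. Lemma~\ref{s:greedy} then gives $Q_J\le\Gamma\sum_{h\le n}h^{-1}\le\Gamma\ell$. Take expectations and use $\E\Xi\le2\le2\E N$.
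\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
The bound $8\rho^{-2}\ell n$ is Lemma~\ref{s:final}. For the other bound at $t=\infty$, choose $\tau>0$ at least three times every finite value of $T_i(z)$. Then $N(\tau)=N(\infty)$, and a pair reciprocal at $\infty$ is reciprocal throughout $[\tau/3,\tau]$. Apply Lemma~\ref{s:timed} with $J=3$ and note that $\log(3n^4)+2\le4\ell$.

For general $\tau$, let $x_{ij}$ be the fraction of $[0,\tau]$ on which $\{i,j\}$ is reciprocal, so that $\tau^{-1}\int_0^\tau M(t)\,dt=\sum_{i<j}x_{ij}$. Put $K=\lceil\log_2n\rceil$. If $x_{ij}>0$, both members are counted by $N(\tau)$. Pairs with $x_{ij}\le2^{1-K}$ therefore contribute at most $N(\tau)^22^{-K}\le N(\tau)$.

For $k=2,\ldots,K$, set $J=2^k<2n$. Pairs with $2/J<x_{ij}\le4/J$ contribute at most $4Q_J/J$. Since $\log(n^4J)+2\le5\ell$, Lemma~\ref{s:timed} bounds the mean of this contribution by $40\rho^{-2}\ell^2\E N(\tau)$. There are $K-1\le1.45\,\ell$ values of $k$. The total is at most $(58\rho^{-2}\ell^3+1)\E N(\tau)$.
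\end{proof}

\section*{S3: Upper and lower bounds on the risk}

\begin{proof}[Proof of Theorem~\ref{thm:risk}]
In Lemma~\ref{lem:var}, use $\omega_b\le1/\rho$, $nF_b(t)\le N(t)$ and $M_b(t)\le M(t)$ to get
\[
\E\{\widehat F_b(t)-F_b(t)\}^2\le\frac{\E N(t)+2\E M(t)}{\rho^2n^2}.
\]
The count $N(t)$ is nondecreasing and at most $n$, so Theorem~\ref{thm:pairs} yields \eqref{eq:final} and \eqref{eq:curve}. The statements for $\Delta$ follow from $(x-y)^2\le2x^2+2y^2$, and the statement for $\Delta^{\rm AUC}$ from Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ve}]
Omit the argument $\infty$. Since $s_i=1$, we have $G_i=T_i^0$ and $F_1\le F_0=N/n$. If $N\geq m$ and $|\widehat F_b-F_b|\le xF_0$ for both $b$, then $|\widehat{\rm VE}-{\rm VE}|\le2x/(1-x)\le4x$. The event in the corollary therefore implies $|\widehat F_b-F_b|>xm/n$ for some $b$. Apply Chebyshev's inequality with \eqref{eq:final}.
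\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(i) Take all delays infinite and $U_i(0)=0$. Draw the $U_i(1)$ independently and uniformly from $\{0,\infty\}$. Then $\Delta(t)=n^{-1}\#\{i:U_i(1)=\infty\}$ for every $t$. The data carry no information on $U_i(1)$ for controls. The posterior variance of $\Delta(t)$ is therefore the number of controls divided by $4n^2$, and the Bayes risk is $p_0/(4n)$. The same prior serves for every $t$, which proves all three claims.

(ii) We construct two populations that yield identical data on an event of probability of order $n^{-1/2}$. In population $\mathsf A$, let $U_i(0)=2i-1$, $U_i(1)=2n+1$, $W_{ji}(1,\cdot)=\infty$, and
\[
W_{ji}(0,1)=2(n-j)+1,\qquad
W_{ji}(0,0)=\begin{cases}2(i-j)-1,&j<i,\\ 2(n-j)+1,&j>i.\end{cases}
\]
This population belongs to $\mathcal P_n$. Let $u$ be the number of controls under $z$, and let $u_i$ be the number of controls with index below $i$. We claim that
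\begin{equation}\label{eq:wave}
T_i(z)=\begin{cases}2i-1-u_i,&z_i=0,\\ 2n+1-u,&z_i=1.\end{cases}
\end{equation}

It suffices to check \eqref{eq:fixed}. With the times in \eqref{eq:wave}, a control $j$ reaches a vaccinated participant at time $2n-u_j$. The minimum of these times and $2n+1$ is $2n+1-u$. A control $j<i$ reaches a control $i$ at time $2i-2-u_j$. The minimum of these times and $2i-1$ is $2i-1-u_i$. Controls $j>i$ do not affect this minimum, because $2j-1-u_j$ is strictly increasing in $j$. This proves \eqref{eq:wave}.

Let $u^*=\lceil np_0\rceil$ and $t^*=2n+1-u^*$. Obtain population $\mathsf B\in\mathcal P_n$ from $\mathsf A$ by replacing each $U_i(a)$ with $U_i(a)\wedge t^*$. In $\mathsf B$, everyone is infected by $t^*$ under every assignment, so $\Delta(t^*)=0$.

Consider the event $u=u^*$. At most $n-u^*$ vaccinated participants precede any $i$, so $2i-1-u_i\le i+n-u^*<t^*$. All times in \eqref{eq:wave} are thus at most $t^*$, and they also solve \eqref{eq:fixed} in $\mathsf B$. The two populations give the same data. In $\mathsf A$, however, $F_0(t^*)=1$, while $T_i^1=t^*$ for vaccinated participants and $T_i^1=t^*+1$ for controls. Hence $\Delta(t^*)=u^*/n\ge p_0$.

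For any estimator, the two risks therefore sum to at least $\tfrac12p_0^2\Pr(u=u^*)$. By Stirling's formula, $\sqrt n\Pr(u=u^*)\to(2\pi p_0p_1)^{-1/2}$. Multiplying all times and delays by $t/t^*$ moves the construction to any prescribed $t\in(0,\infty)$.
\end{proof}

\end{document}
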